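# Short proofs of the bounds on Minkowski chirality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Caragea, von Dichter, Gottwald, Grundbacher, Jahn and Runge on Minkowski chirality in half a page, from the definitions, in the stronger form $\alpha_j\le\sqrt{n\alpha_0}$. The upper bound needs only a completed square and the inequality of arithmetic and geometric means. We also give short self-contained proofs of their three planar theorems, and we determine when the bound $\alpha_j\le n$ is sharp.

## 1. Introduction

A convex body is a compact convex subset of $\mathbb R^n$ with interior points. We write $B$ for the Euclidean unit ball, $h_K$ for the support function of $K$, and $X\subset_t Y$ if $X$ lies in a translate of $Y$. Put
$$R(L,K)=\min\{\lambda>0: L\subset_t\lambda K\}.$$
Let $\Phi_U$ be the orthogonal reflection across an affine subspace $U$. The $j$th *Minkowski chirality* of a convex body $K$ is
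$$\alpha_j(K)=\inf_{\dim U=j}R(K,\Phi_UK)=\inf_{\dim U=j}R(\Phi_UK,K).$$
In particular, $\alpha_0(K)=R(-K,K)$ is the Minkowski asymmetry, which is affinely invariant.

**Theorem 1.** *Let $K\subset\mathbb R^n$ be a convex body, $s=\alpha_0(K)$ and $0\le j\le n$. Then*
$$1\le\alpha_j(K)\le\sqrt{ns}\le\min\Big\{n,\ \frac{s+1}{2}\sqrt n\Big\}.$$
*Moreover, $\alpha_j(K)=1$ if and only if $K=\Phi_UK$ for some $j$-dimensional affine subspace $U$.*

Without the term $\sqrt{ns}$, this is the main theorem of Caragea et al. [1, Theorem 1.1].

### Previous proofs

The proof in [1] bounds $\alpha_j(K)$ by the Banach–Mazur distance $d_{BM}(K,B)$. It then quotes three results:

- John's theorem [8];
- an affine circumradius–width bound of Brandenberg and Grundbacher [4];
- a width–inradius inequality of Brandenberg and König [5].

The bound $\sqrt{ns}$ is announced in [1] on the basis of a then unpublished manuscript. It follows from either of two results of 2026, which answer a conjecture of Belloni and Freund [2]. Brandenberg, González Merino and Grundbacher [3] show that $K$ contains a translate of its minimum-volume circumscribed ellipsoid scaled by $1/\sqrt{ns}$. Xiong and Freund [12] obtain concentric ellipsoids with the same ratio. They use Lagrange duality for a regularized ellipsoid problem, followed by approximation by polytopes.

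### What is new

The main contribution is a proof of Theorem 1 that uses none of these results. It also avoids the standard tool for extremal ellipsoids, John's decomposition of the identity (see [9, Section 2]). No contact points, multipliers, Minkowski centers or approximation arguments appear. Both upper bounds of [1], and the improved bound, come from one inequality for slabs, which we prove directly.

Several ingredients are known. Reflecting in the principal axes of an ellipsoid is the idea of [1]. The slab inequality goes back to John [8], and the quadrics we use to prove it are the parallel cuts of the ellipsoid method [11]. Step 2 below recovers the inclusion of [3] for the same ellipsoid. That step may overlap with their argument, and I claim no priority for it.

Section 2 contains the whole proof of Theorem 1. Section 3 gives short proofs of the other three theorems stated in the introduction of [1]. Section 4 answers the first open question of [1]; to my knowledge, that result is new.

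## 2. Proof of Theorem 1

The affine maps sending $K$ into $B$ form a compact set, because $K$ has interior points. Choose one, $T$, whose determinant is largest in absolute value, and put $L=TK\subset B$. Then $T$ is invertible, and no ellipsoid containing $L$ has smaller volume than $B$.

**Step 1: slabs.** For a unit vector $u$, put $a=h_L(u)$ and $b=h_L(-u)$. We claim that
$$ab\ge 1/n.\tag{1}$$
Take orthonormal coordinates with $u=e_1$. For $t>0$, every $x\in L$ satisfies
$$|x|^2+t(x_1-a)(x_1+b)\le1.$$
Completing the square, with $m=\frac{t(a-b)}{2(1+t)}$, turns this into
$$(1+t)(x_1-m)^2+x_2^2+\dots+x_n^2\le\rho,\qquad \rho=1+tab+(1+t)m^2.$$
This ellipsoid has volume $\sqrt{\rho^n/(1+t)}\,\operatorname{vol}B$. Hence $1+t\le\rho^n=1+nabt+O(t^2)$, and letting $t\to0$ gives (1).

**Step 2: means.** Since $a+b>0$, inequality (1) shows that $a,b>0$. Since $b\le1$, it also gives $a\ge1/n$ for every $u$. Thus
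$$-L\subset B\subset nL,\tag{2}$$
so $s\le n$. Together with $\sqrt s\le(s+1)/2$, this proves the last inequality of the theorem.

The support function of $sL+(-L)$ at $u$ is $sa+b\ge2\sqrt{sab}\ge2\sqrt{s/n}$. Since $-L\subset_t sL$, we get
$$2\sqrt{s/n}\,B\ \subset\ sL+(-L)\ \subset_t\ 2sL.$$
So the ellipsoid $E=T^{-1}B$ satisfies $K\subset E\subset_t\sqrt{ns}\,K$.

**Step 3: reflection.** Suppose that $K\subset E\subset_t\lambda K$ for an ellipsoid $E$. Let $U$ pass through the center of $E$ and be spanned by $j$ of its principal axes. Then
$$\Phi_UK\subset\Phi_UE=E\subset_t\lambda K,$$
so $\alpha_j(K)\le\lambda$. By Step 2, $\alpha_j(K)\le\sqrt{ns}$.

**Step 4: the lower bound and equality.** Put the centroid of $K$ at $0$. Reflections across parallel subspaces differ by a translation, so it suffices to consider linear reflections. These form a compact set. Along a minimizing sequence the dilation factors, and hence the translations, are bounded. Passing to a limit gives a $j$-dimensional linear subspace $U$ and a vector $z$ with
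$$\Phi_UK\subset\alpha_j(K)K+z.$$
Comparing volumes gives $\alpha_j(K)\ge1$. If $\alpha_j(K)=1$, the two bodies have equal volume and so coincide. Comparing centroids then gives $z=0$. Conversely, $\Phi_UK=K$ implies $\alpha_j(K)\le1$. ∎

## 3. The planar theorems

The linear reflections across lines in $\mathbb R^2$ are
$$\Phi_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.$$
Put $f(\theta)=R(\Phi_\theta K,K)$. By Step 4, $f$ attains its minimum $\alpha_1(K)$. We call the corresponding axes *optimal*.

A *sinusoid* $g(\theta)=p\cos\theta+q\sin\theta$ satisfies $g''=-g$, so it has no positive local minimum. Therefore:

> $(*)$ The function $f$ does not agree with a sinusoid on any neighborhood of a minimizer.

This observation replaces the case analyses of contact configurations in [1, Sections 5 and 6]. Concavity in the rotation angle is a familiar device in fitting problems. For triangles, the resulting edge-on-edge principle goes back to Post [10], and formula (3) below is standard (compare [3, Section 2]).

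### Triangles

**Theorem 2** ([1, Theorem 1.2]). *Every optimal axis of a triangle $K$ is parallel to the bisector of a largest or a smallest angle, or perpendicular to a longest edge. If the side lengths are $x\le y\le z$, then*
$$\alpha_1(K)=\min\Big\{\frac zy,\ \frac yx,\ 1+\frac{y^2-x^2}{z^2}\Big\}.$$
*The set of values is $[1,\sqrt2)$, and the value $1$ occurs exactly for isosceles triangles.*

*Proof.* Let the vertices be $v_i$, the opposite side lengths $\ell_i$, and the barycentric coordinates $\beta_i(p)=\beta_i(0)-\langle\nu_i,p\rangle$. The vectors $\nu_i$ are outer normals of the edges. The translates of $\lambda K$ are the sets $\{\beta_i\ge m_i,\ i=1,2,3\}$ with $\sum m_i=1-\lambda$. Hence, for any convex body $L$,
$$R(L,K)=1-\sum_i\min_L\beta_i=\sum_i h_L(\nu_i).\tag{3}$$

In particular, $f(\theta)=\sum_i h_K(\Phi_\theta\nu_i)$. Suppose no $\Phi_\theta\nu_i$ is an outer edge normal. Then each term is attained at a single vertex, which stays the same for nearby $\theta$, so $f$ is locally a sinusoid. By $(*)$, an optimal reflection therefore sends some $\nu_i$ to a positive multiple of some $\nu_k$. Its axis is perpendicular to an edge if $i=k$, and parallel to an interior angle bisector if $i\ne k$.

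To evaluate these six candidates, take any labeling with $\ell_1\le\ell_2$.

- Reflection in the angle bisector at $v_3$ gives the triangle with vertices $v_3$, $\;v_3+\frac{\ell_2}{\ell_1}(v_2-v_3)$ and $v_3+\frac{\ell_1}{\ell_2}(v_1-v_3)$. The minima in (3) are $0,\,0,\,1-\ell_2/\ell_1$. So $f=\ell_2/\ell_1$.
- Reflection in the perpendicular bisector of $[v_1,v_2]$ gives the vertices $v_1$, $v_2$ and $v_3+t(v_1-v_2)$, where $t=(\ell_2^2-\ell_1^2)/\ell_3^2$. The minima are $0,\,-t,\,0$. So $f=1+t$.

A candidate has value $1$ exactly when $\ell_1=\ell_2$. Its axis then bisects the angle at $v_3$, which is a largest or a smallest angle. This settles isosceles triangles.

If $x<y<z$, the three candidates omitted from the theorem have the values
$$\frac zx,\qquad 1+\frac{z^2-x^2}{y^2},\qquad 1+\frac{z^2-y^2}{x^2}.$$
The first exceeds $z/y$. The other two exceed $1+(z^2-y^2)/y^2=z^2/y^2>z/y$. So none of them is optimal.

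Finally, $x>z-y$ gives $1+(y^2-x^2)/z^2<2y/z$. Hence $\alpha_1(K)^2<(z/y)(2y/z)=2$. For $y=1$ and $z=\sqrt2$, let $x$ decrease from $1$ towards $\sqrt2-1$. The formula varies continuously, starts at $1$ and tends to $\sqrt2$. ∎

### Parallelograms

**Theorem 3** ([1, Theorem 1.4]). *Every optimal axis of a parallelogram $K$ is parallel to a bisector of an angle between the edge directions, a bisector of an angle between the diagonals, or a principal axis of the John ellipse (the inscribed ellipse of largest area).*

*The set of values of $\alpha_1$ is $[1,\sqrt2]$. The value $1$ occurs exactly for rectangles and rhombuses. The value $\sqrt2$ occurs exactly when the angles between the diagonals equal the interior angles and the ratio of the longer to the shorter side is at least $\sqrt2$.*

*Proof.* The optimal axes of a square are parallel to its symmetry axes, so assume that $K$ is not a square. Let $Q=[-1,1]^2$. Up to similarity, $K=MQ$, where the columns $v,w$ of $M$ satisfy
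$$|v|=r\ge1=|w|,\qquad q:=2\langle v,w\rangle\in[0,2r).$$
The John ellipse of $Q$ is $B$ by Hadamard's inequality, so that of $K$ is $MB$.

A matrix $\Phi$ is a reflection across a line exactly when it has trace $0$, has determinant $-1$ and is symmetric. Put $A=M^{-1}\Phi M$. Then $\Phi$ is symmetric exactly when $M^{\mathsf T}MA$ is. So the reflections correspond exactly to
$$A=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a^2+bc=1,\qquad r^2b-c=qa.\tag{4}$$
Translations do not improve a containment between $0$-symmetric bodies, so
$$f=R(AQ,Q)=|a|+\max\{|b|,|c|\}.$$
The entries $a,b,c$ are sinusoids in $\theta$. By $(*)$, a minimizer has $a=0$ or $c=\pm b$. In each case (4) has a solution, unique up to sign.

- If $a=0$, then $\Phi v=cw$, so $\Phi$ exchanges the edge directions. Here $(b,c)=\pm(1/r,r)$ and $f=r$.
- If $c=-b$, then $\Phi(v+w)=(a+b)(v-w)$, so $\Phi$ exchanges the diagonal directions. Here $(a,b)$ is proportional to $(r^2+1,q)$, and $a^2-b^2=1$.
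- If $c=b$, then $A$ is orthogonal. So $\Phi$ preserves $MB$, and its axis is a principal axis. Here $(a,b)$ is proportional to $(r^2-1,q)$, and $a^2+b^2=1$.

Consequently,
$$\alpha_1(K)=\min\left\{r,\ \sqrt{\frac{r^2+1+q}{r^2+1-q}},\ \frac{r^2-1+q}{\sqrt{(r^2-1)^2+q^2}}\right\}.$$
This equals $1$ exactly when $r=1$ or $q=0$. The third term is at most $\sqrt2$, with equality exactly when $q=r^2-1$. In that case the second term equals $r$, so $\alpha_1(K)=\min\{r,\sqrt2\}$. Such parallelograms exist for $1<r<1+\sqrt2$, which gives the full range.

It remains to interpret the condition $q=r^2-1$. The non-obtuse angle between the edges has cotangent $q/(2|\det M|)$. The one between the diagonals has cotangent $(r^2-1)/(2|\det M|)$. So the condition says that these angles agree. ∎

### Stability

Recall that $d_{BM}(K,P)$ is the least $\lambda$ such that $K\subset P'\subset_t\lambda K$ for some affine image $P'$ of $P$. In [1], the next theorem is deduced from a stability theorem of Grundbacher and Kobos [7]. We instead write down a suitable ellipse, starting from the classical choice of an Auerbach basis.

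**Theorem 4** ([1, Theorem 1.3]). *Let $K\subset\mathbb R^2$ be a point-symmetric convex body with $d_{BM}(K,P)\ge1+\varepsilon$, where $P$ is a parallelogram and $\varepsilon>0$. Then $\alpha_1(K)<\sqrt2\,(1-\varepsilon/10)$.*

*Proof.* Center $K$ at $0$ and choose $v,w\in K$ maximizing $|\det(v,w)|$. Map $v,w$ linearly to $(1,1),(1,-1)$, and let $L$ be the image of $K$. Then $|\det(p,p')|\le2$ for all $p,p'\in L$, and so
$$[-1,1]^2\subset L\subset\{|x|+|y|\le2\}.$$
Let $p=(1+a,y_0)$ and $p'=(x_0,1+b)$ maximize the first and the second coordinate on $L$, respectively. Then $a,b\ge0$, $|y_0|\le1-a$ and $|x_0|\le1-b$. With $\sigma=a+b$,
$$2\ge\det(p,p')\ge(1+a)(1+b)-(1-a)(1-b)=2\sigma.$$
Also $L\subset(1+\sigma)[-1,1]^2$. Hence $\varepsilon\le\sigma\le1$.

Put $t=a-b$ and $k=1+ab$, so that $4-t^2=4k-\sigma^2$. Consider the ellipse
$$F=\Big\{\frac{x^2}{2+t}+\frac{y^2}{2-t}\le1\Big\}.$$
The body $L$ lies in the convex hull of the points $(\pm(1+a),\pm(1-a))$ and $(\pm(1-b),\pm(1+b))$. At each of them, the quadratic form defining $F$ equals $4k/(4-t^2)$. Thus
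$$L\subset\sqrt{4k/(4-t^2)}\;F.$$

One of the segments from $p$ to $(1,\pm1)$ meets the horizontal axis at $1+a/(1+|y_0|)\ge2/(2-a)$. So $(\pm\frac2{2-a},0)\in L$, and likewise $(0,\pm\frac2{2-b})\in L$. Since also $(\pm1,\pm1)\in L$,
$$L\supset\{(2-a)|x|+a|y|\le2,\ \ b|x|+(2-b)|y|\le2\}.$$
From $h_F(\xi,\eta)^2=(2+t)\xi^2+(2-t)\eta^2$ we find
$$h_F(2-a,a)^2=h_F(b,2-b)^2=4(k+1-\sigma).$$
Thus $F\subset\sqrt{k+1-\sigma}\;L$.

Pull both inclusions back to $K$ and apply Step 3 of Section 2. This gives
$$\alpha_1(K)^2\le\frac{4k(k+1-\sigma)}{4-t^2}=1+\frac{(2k-\sigma)^2}{4-t^2}.$$
Since $\sigma\le1$,
$$0<2k-\sigma=2-\sigma+\frac{\sigma^2-t^2}{2}\le2-\frac\sigma2-\frac{t^2}2\le\Big(2-\frac\sigma2\Big)\Big(1-\frac{t^2}4\Big).$$
Therefore
$$\alpha_1(K)^2\le1+\Big(1-\frac\sigma4\Big)^2\le2-\frac{7\sigma}{16}\le 2-\frac{7\varepsilon}{16}<2\Big(1-\frac\varepsilon{10}\Big)^2.\qquad∎$$

## 4. When the bound $n$ is sharp

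The last section of [1] asks for which $(n,j)$ the bound $\alpha_j\le n$ is sharp. It is sharp for $j=0$, and [1] shows that it is not sharp for $(n,j)=(2,1)$. In this section only, we use Blaschke's selection theorem and the classical fact that $\alpha_0(K)=n$ holds exactly for simplices [6].

**Theorem 5.** *Let $n\ge2$ and $1\le j\le n$. The supremum of $\alpha_j$ over the convex bodies in $\mathbb R^n$ equals $n$ if and only if $(n,j)=(3,2)$.*

*Proof of necessity.* Suppose that $\alpha_j(K_i)\to n$. After rigid motions, $K_i=M_iL_i$, where $M_i$ is diagonal and $L_i$ is normalized as in Section 2. By (2), a subsequence of the $L_i$ converges to a body $L$ with $L\subset B\subset nL$. Along it, $(1-o(1))L\subset L_i\subset(1+o(1))L$, so containment factors converge. Theorem 1 gives $\alpha_0(L)=n$, so $L$ is a simplex.

Let $D$ be any diagonal matrix with $j$ entries $1$ and $n-j$ entries $-1$. It commutes with $M_i$, so $R(DL_i,L_i)\ge\alpha_j(K_i)$. Hence $R(DL,L)=n$.

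Now let $A$ be any orthogonal map with $R(AL,L)=n$. We have $AL\subset B\subset nL$. Every facet of $nL$ meets $AL$, since otherwise that facet could be pushed inwards. So the $n+1$ facets touch $B$, and the points of tangency are the vertices of $AL$. In particular, $AL$ does not depend on $A$. Taking $A=D$ and $A=-I$ gives $-DL=L$. That is, $L$ is invariant under changing the signs of any $j$ coordinates.

Since $L\ne-L$, we have $j<n$. By composing two such sign changes we can change any two signs, and hence any even number of signs. As $L\neq -L$, it follows that $n$ is odd and $j$ is even.

If a vertex $v$ has a zero coordinate, changing the other $n-1$ signs shows that $-v\in L$. So some vertex has no zero coordinate. Its images under the even sign changes are $2^{n-1}$ distinct vertices. Thus $2^{n-1}\le n+1$, which forces $(n,j)=(3,2)$.

*Proof of sufficiency.* Let $V=\{v\in\{\pm1\}^3:v_1v_2v_3=1\}$ and
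$$S=\operatorname{conv}V=\{x:\langle x,v\rangle\ge-1\text{ for all }v\in V\}.$$
Put $M=\operatorname{diag}(1,\eta,\eta^2)$ and let $\eta\downarrow0$. Let $\Phi$ be a linear reflection attaining $\lambda=\alpha_2(MS)\le3$, and put $A=M^{-1}\Phi M$. Then $AS\subset\lambda S+z$ for some $z$.

It follows that $A(S-S)\subset3(S-S)$, so $A$ stays bounded. For $i>k$ we get $\Phi_{ki}=\Phi_{ik}=\eta^{i-k}A_{ik}\to0$. Along a subsequence, $\Phi$ therefore tends to a diagonal matrix $D$ with entries $1,1,-1$ in some order.

The map $-D$ permutes $V$. So for $v\in V$ we have $-ADv\in\lambda S+z$, and hence $\langle ADv+z,v\rangle\le\lambda$. Average over $V$, using $\sum v=0$ and $\sum vv^{\mathsf T}=4I$. Since $D$ commutes with $M$, this gives
$$\lambda\ge\operatorname{tr}(AD)=\operatorname{tr}(\Phi D)\to3.\qquad∎$$

## References

1. A. Caragea, K. von Dichter, K. K. Gottwald, F. Grundbacher, T. Jahn, M. Runge, *Minkowski chirality: a measure of reflectional asymmetry of convex bodies*, arXiv:2504.13013 (2025).
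2. A. Belloni, R. M. Freund, *On the symmetry function of a convex set*, Math. Program. 111 (2008), 57–93.
3. R. Brandenberg, B. González Merino, F. Grundbacher, *Tight stability estimates near the simplex and applications for the Banach–Mazur distance and Rogers–Shephard-type inequalities*, arXiv:2607.27041 (2026).
4. R. Brandenberg, F. Grundbacher, *Tightening inequalities on volume-extremal $k$-ellipsoids using asymmetry measures*, preprint (2024).
5. R. Brandenberg, S. König, *Sharpening geometric inequalities using computable symmetry measures*, Mathematika 61 (2015), 559–580.
6. B. Grünbaum, *Measures of symmetry for convex sets*, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 233–270.
7. F. Grundbacher, T. Kobos, *On certain extremal Banach–Mazur distances and Ader's characterization of distance ellipsoids*, arXiv:2407.08829 (2024).
8. F. John, *Extremum problems with inequalities as subsidiary conditions*, in Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, 1948, 187–204.
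9. M. Lassak, S. J. Szarek, *Banach–Mazur distance and related methods of comparing convex bodies*, arXiv:2611.21947 (2026).
10. K. A. Post, *Triangle in a triangle: on a problem of Steinhaus*, Geom. Dedicata 45 (1993), 115–120.
11. M. J. Todd, *On minimum volume ellipsoids containing part of a given ellipsoid*, Math. Oper. Res. 7 (1982), 253–261.
12. Z. Xiong, R. M. Freund, *Symmetry-dependence in rounding of a convex body*, arXiv:2608.30876 (2026).
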